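\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{New bounds for the kissing numbers of the cross-polytope and of $\ell^p$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The translative kissing number of the $n$-dimensional cross-polytope $K_n$ is shown to satisfy $\kappa_T(K_n)\leq 1.48^n$ for all large $n$, which improves on Miller's bound $2.9162^{(1+o(1))n}$. The lower bound is raised from $1.1637^{(1-o(1))n}$ to $1.25^{(1-o(1))n}$. Both estimates are derived from one explicit measure on the real line. It is also shown that every $\ell^p$-ball with $1\leq p<\infty$ has translative kissing number at most $2^{n+O(\sqrt n)}$, uniformly in $p$, and that the base $2$ in this statement is optimal.
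\end{abstract}

\section{Introduction}

The translative \emph{kissing number} $\kappa_T(C)$ of a convex body $C\subset\R^n$ counts how many translates of $C$ can touch $C$ without overlapping one another. Hadwiger \cite{hadwiger} showed that it never exceeds $3^n-1$, the value for the cube. For the Euclidean ball it lies between $2^{(0.2075+o(1))n}$ and $2^{(0.401+o(1))n}$ \cite{wyner,kl}, and the upper exponent has recently been lowered (see \cite{barg}). Much less is known for other bodies; we refer to the survey \cite{swanepoel}.

Our main subject is the cross-polytope $K_n=\{x\in\R^n:\norm{x}_1\leq1\}$. Miller \cite{miller} proved by Blichfeldt's enlargement method that $\kappa_T(K_n)\leq 2.9162^{(1+o(1))n}$, and by a counting argument that $\kappa_T(K_n)\geq1.1637^{(1-o(1))n}$. To our knowledge, neither bound has been improved since. In Section \ref{sec:asymptotics} we prove the following theorem, in which $J_2$ is the Bessel function of order two.

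\begin{thm}\label{thm:upper}
Let $z_0<z_1<\cdots$ be the positive zeros of $J_2(z)\bigl(6J_2'(z)-zJ_2(z)\bigr)$, and put
\[
\lambda_j=\frac{144}{5z_j^4},\qquad S=-\sum_{j\geq0}\lambda_j\ln\lambda_j .
\]
A subset of $K_n$ with pairwise $\ell^1$-distances at least $1$ has at most $e^{nS+O(n^{3/4}\ln n)}$ points, and $e^S<1.48$. In particular, $\kappa_T(K_n)\leq1.48^n$ for all large $n$.
\end{thm}

For large $n$ this also supersedes the bound $12(2^n-1)$ of \cite{miller} for the lattice kissing number. It further shows that a packing of translates of $K_n$ has density at most $0.74^n$ for large $n$. Indeed, if translates of $\frac12K_n$ are packed with density $\delta$, then by averaging some translate of $K_n$ contains at least $2^n\delta$ of their centers. Rankin's bound for this density, quoted as the best known in \cite[Section 3.2]{sssz}, evaluates to about $0.743^n$.

In the other direction, Theorem \ref{thm:lower} gives $\kappa_T(K_n)\geq c\,n^{-1/2}(5/4)^n$. A gap remains, and we do not determine the exponential growth rate of $\kappa_T(K_n)$. We do determine it for the largest kissing number among all $\ell^p$-balls with $p$ finite, which by Theorem \ref{thm:lp} is $2^{n+O(\sqrt n)}$.

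\section{Preliminaries}\label{sec:preliminaries}

Let $B_n^p=\{x\in\R^n:\norm{x}_p\leq1\}$, so that $K_n=B_n^1$. A set is \emph{$d$-separated} if its distinct points are at distance at least $d$. A \emph{kissing configuration} of $B_n^p$ is a $1$-separated subset of the unit sphere of $\norm{\cdot}_p$, and $\kappa_T(B_n^p)$ is the largest size of such a set. We write $t_+=\max(t,0)$. All Hilbert spaces are real and separable.

We use Blichfeldt's inequality \cite{blichfeldt} in the following form. If $Y$ is a finite $1$-separated subset of a Hilbert space and $c$ is any point of the space, then
\begin{equation}\label{eq:blichfeldt}
\sum_{y\in Y}\bigl(1-2\norm{y-c}^2\bigr)_+\leq1 .
\end{equation}
To see this, apply $m(m-1)\leq\sum_{y,y'}\norm{y-y'}^2\leq2m\sum_y\norm{y-c}^2$ to the $m$ points that contribute to the sum.

For a positive semidefinite operator $R$ of finite trace, the formula
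\[
\langle L,L'\rangle_R=\tr\bigl(R^{1/2}LR^{1/2}L'\bigr)
\]
defines a positive semidefinite symmetric bilinear form on bounded self-adjoint operators. If $L$ acts on $\mathcal H$, then $L^{(i)}$ denotes the operator on $\mathcal H^{\otimes n}$ which applies $L$ to the $i$th factor. The next lemma is a known consequence of the concavity theorems of Wigner--Yanase and Lieb \cite{lieb}. We include a proof, by the method of Pusz and Woronowicz \cite{pw}.

\begin{lem}\label{lem:wy}
Let $R$ on $\mathcal H^{\otimes n}$ and $\sigma$ on $\mathcal H$ be positive semidefinite with finite trace, and suppose that $\sum_i\tr(RL^{(i)})=n\tr(\sigma L)$ for all bounded $L$. Then $\sum_i\langle L^{(i)},L^{(i)}\rangle_R\leq n\langle L,L\rangle_\sigma$ for all bounded self-adjoint $L$.
\end{lem}

\begin{proof}
Let $M$ be a bounded self-adjoint operator with entries $M_{jk}$ in an orthonormal eigenbasis of $R$, and let $r_j$ be the eigenvalues. For $t>0$ put
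\[
m_t(R,M)=\sum_{j,k}\frac{t\,r_jr_k}{r_j+tr_k}M_{jk}^2,
\]
with $0/0=0$. Since $\frac{ab}{a+b}w^2=\min_v\,[av^2+b(w-v)^2]$ for $a,b\geq0$, we have
\[
m_t(R,M)=\inf_Z\,\bigl[\tr(RZZ^*)+t\tr\bigl(R(M-Z)^*(M-Z)\bigr)\bigr]
\]
over bounded $Z$. The infimum is approached by choosing $Z_{jk}$ optimally for $j,k\leq J$ and zero otherwise, with $J\to\infty$. The same formula holds for $\sigma$. Given $Z$ on $\mathcal H$, use $Z^{(i)}$ in the infimum for $m_t(R,L^{(i)})$ and sum over $i$. The hypothesis then gives $\sum_im_t(R,L^{(i)})\leq n\,m_t(\sigma,L)$. Integrating against $t^{-3/2}dt/\pi$ turns $tab/(a+tb)$ into $\sqrt{ab}$, and the lemma follows.
\end{proof}

\section{The kissing number of $B_n^p$}\label{sec:lp}

For $p\geq2$, Sah, Sawhney, Stoner and Zhao \cite{sssz} bound $\kappa_T(B_n^p)$ by the size of a Euclidean spherical code with minimum distance $2^{1-p/2}$. This is stronger than the theorem below when $p$ is close to $2$, but the resulting base grows like $2^{p/2}$ and eventually exceeds $3$. Xie and Ge \cite{xiege} point out how little is known for $1<p<2$. In this section we treat all finite $p$.

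\begin{thm}\label{thm:lp}
There is an absolute constant $C$ such that, for all $n\geq1$,
\[
2^n\leq\sup_{1\leq p<\infty}\kappa_T(B_n^p)\leq2^ne^{C\sqrt n}.
\]
Moreover, $\kappa_T(B_n^p)\leq8n(n+2)2^{n/p}$ for $1\leq p\leq2$.
\end{thm}

Thus the base drops from $3$ to $2$ as soon as $p$ is finite. It remains optimal if $n\to\infty$ first and $p\to\infty$ afterwards, because binary codes give $\kappa_T(B_n^p)\geq2^{(1-H(2^{-p})-o(1))n}$, where $H$ is the binary entropy function \cite{xiege}. Strict convexity alone does not explain the drop: Talata \cite{talata2} constructed strictly convex bodies with kissing number at least $\frac{16}{35}7^{n/2}$.

The proof integrates \eqref{eq:blichfeldt} against a suitable measure. For $p\geq2$ the gauge is that of van der Corput and Schaake \cite{cs}, and the new ingredient is the choice of measure.

\begin{proof}
If $2^p\geq n$, then $n^{-1/p}\{\pm1\}^n$ is a kissing configuration, which gives the lower bound. Now let $X$ be any kissing configuration of $B_n^p$.

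\emph{The case $1\leq p\leq2$.} By Schoenberg's theorem \cite{schoenberg}, there is a map $\iota$ from $\R^n$ to a Hilbert space with $\norm{\iota(x)-\iota(y)}^2=\norm{x-y}_p^p$. For $c=\frac12(\iota(0)+\iota(z))$, the parallelogram law gives $2\norm{\iota(x)-c}^2=\norm{x}_p^p+\norm{x-z}_p^p-\frac12\norm{z}_p^p$. Hence \eqref{eq:blichfeldt} becomes
\[
\sum_{x\in X}\Bigl(\tfrac12\norm{z}_p^p-\norm{x-z}_p^p\Bigr)_+\leq1\qquad(z\in\R^n).
\]
Every term vanishes when $\norm{z}_p<\frac12$. We integrate against $\norm{z}_p^{-n-p}dz$ over $\norm{z}_p\geq\frac12$, and divide by $n\operatorname{vol}(B_n^p)$. The right side gives $2^p/p$.

For the term of $x$, use polar coordinates $z=x+r\omega$ with $\norm{\omega}_p=1$, and put $\tau=r/\norm{z}_p$. The contribution is an average over $\omega$ of $\int_0^\infty(\frac12-\tau^p)_+\tau^n\,dr/r$. As $r$ increases, $\tau$ starts at $0$ and at some point reaches $2^{-1/p}$. Until then, $|d\tau/dr|\leq\tau(1+\tau)/r\leq2\tau/r$ almost everywhere. So each $x$ contributes at least
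\[
\frac12\int_0^{2^{-1/p}}\Bigl(\frac12-\tau^p\Bigr)\tau^{n-1}d\tau=\frac{p\,2^{-n/p}}{4n(n+p)} .
\]
Therefore $|X|\leq2^{p+2}p^{-2}n(n+p)2^{n/p}\leq8n(n+2)2^{n/p}$.

\emph{The case $p\geq2$.} By Hadwiger's bound we may assume $n\geq4$. Put $s^*=\operatorname{sgn}(s)|s|^{p/2}$, and apply this map to vectors coordinatewise. Then
\[
|s^*-t^*|^2\geq2^{2-p}|s-t|^p,
\]
by superadditivity of $s^{p/2}$ for equal signs and by convexity for opposite signs. For $a=z^*\in\R^n$ and $x\in X$ define
\[
b_x(a)=(2x-z)^*,\qquad \phi_x(a)=\tfrac12\norm{b_x(a)}_2^2,\qquad \Omega_x=\{a:\phi_x(a)\leq1-\tfrac1n\}.
\]
For fixed $a$, the vectors $\frac12b_x(a)$ are $1$-separated in the Euclidean norm. By \eqref{eq:blichfeldt} with $c=0$, no point lies in more than $n$ of the sets $\Omega_x$.

Let $g_\theta$ be the centered Gaussian measure on $\R^n$ with covariance $\theta^2I$, and let $\theta_0=1/(10\sqrt n)$. We claim that each $x\in X$ has a $\theta\in[\theta_0,1]$ with
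\begin{equation}\label{eq:claim}
g_\theta(\Omega_x)\geq2^{-n-2}e^{-100-88\sqrt n}.
\end{equation}
This suffices. Indeed, $g_\theta\leq e\,g_{\theta'}$ whenever $\theta\leq\theta'\leq e^{1/n}\theta$. Up to a factor $e$, we may therefore take $\theta$ among the $O(n\ln n)$ numbers $e^{-j/n}$ in $[\theta_0,1]$, and for each of these $\sum_xg_\theta(\Omega_x)\leq n$.

To prove \eqref{eq:claim}, fix $x$ and drop it from the notation $b_x,\phi_x,\Omega_x$. Writing $z_i=x_i+t$, we have $a_i=(x_i+t)^*$ and $b_i=(x_i-t)^*$. Put $w_i=|a_i-b_i|$. Since $s\mapsto s^*$ is increasing and multiplicative,
\begin{equation}\label{eq:ab}
a_ib_i=(x_i^2-t^2)^*\leq|x_i|^p,\qquad |b_i-x_i^*|\leq w_i .
\end{equation}
Moreover, $w_i$ increases with $|t|$. As $t$ runs over $[-t_0,t_0]$, the coordinate $a_i$ covers an interval whose length is the value of $w_i$ at $t_0$. So $a_i\mapsto w_i$ sends Lebesgue measure on $\R$ to Lebesgue measure on $[0,\infty)$. It follows that
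\[
d\nu_\theta=2^n(2\pi\theta^2)^{-n/2}\exp\bigl(-\norm{a-b}_2^2/2\theta^2\bigr)\,da
\]
is a product probability measure, under which each $w_i$ is distributed as the absolute value of an $N(0,\theta^2)$ variable. By \eqref{eq:ab}, $\norm{a-b}_2^2\geq\norm{a}_2^2+2\phi-2$, whence
\begin{equation}\label{eq:density}
g_\theta\geq2^{-n}e^{-(1-\phi)/\theta^2}\nu_\theta .
\end{equation}
If $\nu_1(\Omega)\geq\frac12$, then \eqref{eq:claim} holds with $\theta=1$. Suppose that $\nu_1(\Omega)<\frac12$. By \eqref{eq:ab}, $\norm{b}_2\leq1+\norm{w}_2$, and by Markov's inequality $\norm{w}_2\leq\frac15$ with $\nu_{\theta_0}$-probability at least $\frac34$. On this event $\phi\leq0.72$, so $\nu_{\theta_0}(\Omega)\geq\frac34$. By continuity, $\nu_\theta(\Omega)=\frac12$ for some $\theta\in[\theta_0,1]$.

Under this $\nu_\theta$ the variables $b_i^2$ are independent, and $\bigl|b_i^2-|x_i|^p\bigr|\leq2|x_i^*|w_i+w_i^2$. Thus $b_i^2$ has variance at most $8|x_i|^p\theta^2+6\theta^4$, and $\phi$ has standard deviation at most $\Delta=2\theta+2\sqrt n\,\theta^2$. The interval of radius $2\Delta$ about the mean of $\phi$ has probability at least $\frac34$, so it contains the median $1-\frac1n$. Consequently, a subset of $\Omega$ of $\nu_\theta$-measure at least $\frac14$ satisfies
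\[
\frac{1-\phi}{\theta^2}\leq\frac{1/n+4\Delta}{\theta^2}\leq100+88\sqrt n .
\]
Together with \eqref{eq:density}, this proves \eqref{eq:claim}.
\end{proof}

\section{Asymptotic bounds for $\kappa_T(K_n)$}\label{sec:asymptotics}

Both bounds in this section come from the measure $\mu$ and the probability measure $P$ on $\R$ given by
\[
\mu=\tfrac12\delta_0+\tfrac38e^{-|s|/2}ds,\qquad P=\tfrac45e^{-|s|/2}\mu=\tfrac25\delta_0+\tfrac3{10}e^{-|s|}ds .
\]
Their key property is the identity
\begin{equation}\label{eq:mu}
\int e^{-|s-t|}d\mu(t)=e^{-|s|/2}\qquad(s\in\R).
\end{equation}
Indeed, for $s\geq0$ the ranges $t<0$, $t=0$, $0<t\leq s$ and $t>s$ contribute $\frac14e^{-s}$, $\frac12e^{-s}$, $\frac34(e^{-s/2}-e^{-s})$ and $\frac14e^{-s/2}$, respectively. Note that the range $t>s$ accounts for exactly one quarter of the total.

\subsection{An asymptotic upper bound for $\kappa_T(K_n)$}

The idea is to encode each point of a configuration as a quantum state and to decode it again. The decoder is arranged so that its average $\ell^1$-error is less than the minimum distance. It must then return the correct point reasonably often, and a dimension count shows that this is impossible if there are too many points.

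For binary codes, this is the ``pretty good criterion'' of Alrabiah and Guruswami \cite{ag}; see \cite{abcr} for constant-composition codes and \cite{barg} for the relation to linear programming bounds. Here the alphabet is the whole real line and the distribution of the coordinates is unknown. We deal with this by encoding only the quantile of each coordinate, so that a single kernel serves all configurations.

\begin{lem}\label{lem:kernel}
Let $k$ be a symmetric kernel on $(0,1)^2$ which defines a positive semidefinite operator $A$ on $L^2(0,1)$. Suppose that for all $0<u<1$,
\begin{equation}\label{eq:admissible}
\int_0^1k(u,v)^2dv=1,\qquad\iint_{(0,u)\times(u,1)}k^2\leq\tfrac12\min(u,1-u).
\end{equation}
Let $\lambda_j$ be the non-zero eigenvalues of $A^2$, assume that $V=\sum_j\lambda_j(\ln\lambda_j)^2$ is finite, and put $S=-\sum_j\lambda_j\ln\lambda_j$. Then every $1$-separated set $X\subset K_n$ satisfies $|X|\leq e^{nS+O(n^{3/4}\ln n)}$.
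\end{lem}

\begin{proof}
Throughout, $n$ is large. We put $\sigma=A^2$, which has trace $1$.

\emph{Reduction to permutations of one vector.} Let $m=\lceil n^{3/2}\rceil$ and $\ell=\lceil n^{3/4}\rceil$. For $x\in X$, round each coordinate of $mx$ towards zero. The resulting integer vectors have norm at most $m$ and are $d$-separated, where $d=m-2n$. Each of them takes at most $2\sqrt m+1$ distinct values, since $j$ distinct non-zero integers have absolute values summing to at least $j^2/4$.

For each vector, record the multiset of its coordinates, and also the positions and values of $\ell$ coordinates of largest absolute value. The number of possible records is $e^{O(n^{3/4}\ln n)}$. Keep the vectors with the most frequent record, and replace their $\ell$ recorded coordinates by zero. We obtain a $d$-separated set $Y$ of permutations of a single vector, of norm $w\leq(1-n^{-1/4})m$. It suffices to bound $N=|Y|$. Note that
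\begin{equation}\label{eq:slack}
1-w/d\geq\tfrac12n^{-1/4}.
\end{equation}

\emph{Encoding and decoding.} Let $a_1\leq\dots\leq a_n$ be the coordinates of a vector in $Y$, and let $T(u)=a_{\lceil nu\rceil}$ for $0<u<1$. For a value $a$ of $T$, let $I_a=T^{-1}(a)$. Writing $\Pi_I$ for multiplication by the indicator function of $I$, define
\[
\rho_a=\frac{A\Pi_{I_a}A}{|I_a|},\qquad\rho_x=\rho_{x_1}\otimes\dots\otimes\rho_{x_n},\qquad R=\frac1N\sum_{x\in Y}\rho_x .
\]
These operators are positive semidefinite, and have trace $1$ by \eqref{eq:admissible}. The value $a$ occurs exactly $n|I_a|$ times in each $x\in Y$, so
\begin{equation}\label{eq:type}
\sum_{i:\,x_i\leq t}\rho_{x_i}=nA\Pi_{\{T\leq t\}}A\quad(t\in\R),\qquad\sum_{i=1}^n\rho_{x_i}=n\sigma .
\end{equation}
In particular, $R$ and $\sigma$ satisfy the hypothesis of Lemma \ref{lem:wy}.

Since $0\leq\rho_x/N\leq R$, Douglas' factorization lemma \cite{douglas} provides operators $0\leq E_x\leq I$, vanishing on $\ker R$, with $R^{1/2}E_xR^{1/2}=\rho_x/N$. Their sum is the orthogonal projection onto $(\ker R)^\perp$. Hence
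\[
q(x,y)=\langle E_x,E_y\rangle_R=\tfrac1N\tr(\rho_xE_y)
\]
is a symmetric probability distribution on $Y\times Y$ with uniform marginals.

\emph{The average distance.} Fix $t\in\R$. Let $u=u(t)$ be the length of the interval $\{T\leq t\}$, let $\Pi=\Pi_{(0,u)}$, and let $F_i=\sum_{x:\,x_i\leq t}E_x$. Expanding $\langle F_i-\Pi^{(i)},F_i-\Pi^{(i)}\rangle_R\geq0$ gives
\[
q(x_i\leq t,\ y_i\leq t)=\langle F_i,F_i\rangle_R\geq2\langle F_i,\Pi^{(i)}\rangle_R-\langle\Pi^{(i)},\Pi^{(i)}\rangle_R .
\]
By \eqref{eq:type},
\[
\sum_i\langle F_i,\Pi^{(i)}\rangle_R=\frac1N\sum_{x\in Y}\ \sum_{i:\,x_i\leq t}\tr(\rho_{x_i}\Pi)=n\tr(A\Pi A\Pi).
\]
By Lemma \ref{lem:wy} and $\sigma^{1/2}=A$, we also have $\sum_i\langle\Pi^{(i)},\Pi^{(i)}\rangle_R\leq n\tr(A\Pi A\Pi)$. Thus
\[
\sum_iq(x_i\leq t,\ y_i\leq t)\geq n\tr(A\Pi A\Pi)=n\iint_{(0,u)^2}k^2 .
\]
Subtracting this from $\sum_iq(x_i\leq t)=nu$ and using \eqref{eq:admissible}, we find that
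\[
\sum_iq(x_i\leq t<y_i)\leq\frac n2\min(u,1-u).
\]
We integrate over $t$ and use the symmetry of $q$ to get
\[
\sum_{x,y}q(x,y)\norm{x-y}_1\leq n\int_{-\infty}^0u(t)\,dt+n\int_0^\infty(1-u(t))\,dt=w .
\]
The left side is at least $d\cdot q(x\neq y)$. So \eqref{eq:slack} gives
\begin{equation}\label{eq:diagonal}
q(x=y)\geq\tfrac12n^{-1/4}.
\end{equation}

\emph{The dimension count.} Let $e_j$ be orthonormal eigenvectors of $\sigma$ for the eigenvalues $\lambda_j$. Each $\rho_a$ is supported on their closed span, as $\rho_a\leq\sigma/|I_a|$. Let $\Gamma$ be the orthogonal projection onto the span of those $e_{j_1}\otimes\dots\otimes e_{j_n}$ for which $-\sum_i\ln\lambda_{j_i}\leq nS+n^{3/4}$. The products $\prod_i\lambda_{j_i}$ sum to $1$, so $\tr\Gamma\leq e^{nS+n^{3/4}}$.

Given $x\in Y$, choose the indices $j_i$ independently, with probabilities $\langle e_j,\rho_{x_i}e_j\rangle$. By \eqref{eq:type}, the sum $-\sum_i\ln\lambda_{j_i}$ has mean $nS$ and variance at most $nV$. With $\Gamma'=I-\Gamma$, Chebyshev's inequality yields $\tr(\rho_x\Gamma')\leq Vn^{-1/2}$. Finally,
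\[
\rho_x\leq2\Gamma\rho_x\Gamma+2\Gamma'\rho_x\Gamma'\leq2\Gamma+2\Gamma'\rho_x\Gamma',
\]
and therefore
\[
q(x=y)=\frac1N\sum_{x\in Y}\tr(\rho_xE_x)\leq\frac{2\tr\Gamma}N+2Vn^{-1/2}.
\]
Comparing with \eqref{eq:diagonal}, we conclude that $N\leq8n^{1/4}e^{nS+n^{3/4}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\tau:(0,1)\to\R$ be the quantile function of $P$. It is negative on $(0,\frac3{10})$, zero on $[\frac3{10},\frac7{10}]$ and positive on $(\frac7{10},1)$. Define
\[
k(u,v)=\frac{\sqrt5}2\exp\Bigl(\frac{|s|+|t|}4-\frac{|s-t|}2\Bigr),\qquad s=\tau(u),\quad t=\tau(v).
\]
This kernel is positive semidefinite, because $e^{-|s|/2}$ is a positive definite function.

\emph{The conditions \eqref{eq:admissible}.} For fixed $u$, the image of $k(u,v)^2dv$ under $\tau$ is the measure $e^{|s|/2-|s-t|}d\mu(t)$. By \eqref{eq:mu} its mass is $1$, and if $s\geq0$ then the range $t>s$ has mass $\frac14$. For $u\geq\frac7{10}$ this gives $\iint_{(u,1)^2}k^2=2\cdot\frac14(1-u)$. For $u=\frac7{10}-h$ with $0\leq h\leq\frac15$, it gives
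\[
\iint_{(u,1)^2}k^2=\frac3{20}+2h\cdot\frac14+\frac54h^2\geq\frac{1-u}2 .
\]
Subtracting from $1-u$ proves \eqref{eq:admissible} for $u\geq\frac12$. The remaining case follows from $k(1-u,1-v)=k(u,v)$.

\emph{The spectrum.} Apart from its null space, $A$ is unitarily equivalent to $\sqrt{4/5}\,G$, where $G$ is the operator on $L^2(\mu)$ with kernel $e^{-|s-t|/2}$. This kernel is the Green's function of $\frac14-d^2/ds^2$. Hence the eigenfunctions of $G$ with eigenvalue $6/z^2$ are the bounded continuous solutions of $\frac14f-f''=\frac{z^2}6f\mu$, that is, of
\[
f''=\Bigl(\frac14-\frac{z^2}{16}e^{-|s|/2}\Bigr)f\quad(s\neq0),\qquad f'(0^-)-f'(0^+)=\frac{z^2}{12}f(0).
\]
In the variable $ze^{-|s|/4}$, the first equation is Bessel's equation of order two. On each half-line, $f$ is therefore a multiple of $J_2(ze^{-|s|/4})$. An odd solution exists exactly when $J_2(z)=0$, and an even solution exactly when $6J_2'(z)=zJ_2(z)$. So the non-zero eigenvalues of $A^2$ are the numbers $\frac45(6/z_j^2)^2=\lambda_j$ of the theorem, each with multiplicity one. In particular, $\sum_j\lambda_j=1$.

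The function $J_2'/J_2$ decreases from $+\infty$ to $-\infty$ between consecutive non-negative zeros of $J_2$. The two kinds of roots thus alternate, and $z_1,z_3,\dots$ are the positive zeros of $J_2$. These are more than $\pi$ apart, by Sturm's comparison theorem. Hence $V<\infty$, and Lemma \ref{lem:kernel} applies.

\emph{The value of $S$.} We have the following lower bounds.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$j$ odd & 1 & 3 & 5 & 7 & 9 & 11\\
$z_j>$ & 5.135 & 8.417 & 11.61 & 14.79 & 17.95 & 21.11\\
\midrule
$j$ even & 2 & 4 & 6 & 8 & 10 & \\
$z_j>$ & 5.902 & 8.99 & 12.07 & 15.16 & 18.27 & \\
\bottomrule
\end{tabular}
\end{center}
The first row is truncated from the tabulated zeros of $J_2$. At the five points $z$ of the second row, $J_2'(z)/J_2(z)$ exceeds $0.985$, $1.504$, $2.03$, $2.59$ and $3.09$, respectively, and hence exceeds $z/6$. Put $\eta(\lambda)=-\lambda\ln\lambda$, which increases on $(0,1/e)$ and decreases on $(1/e,1)$. The table gives
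\[
\sum_{j=1}^{10}\lambda_j<0.07993,\qquad\sum_{j=1}^{10}\eta(\lambda_j)<0.30636 .
\]
For $i\geq0$, both $z_{11+2i}$ and $z_{12+2i}$ exceed $21.11+i\pi$. The functions $\lambda(z)=144/(5z^4)$ and $\eta(\lambda(z))$ are decreasing and convex for $z\geq19.5$, and $21.11-\pi/2>19.5$. Therefore
\begin{align*}
\sum_{j\geq11}\lambda_j&\leq\frac2\pi\int_{19.5}^\infty\lambda(z)\,dz<0.00083,\\
\sum_{j\geq11}\eta(\lambda_j)&\leq\frac2\pi\int_{19.5}^\infty\eta(\lambda(z))\,dz<0.00813 .
\end{align*}
It follows that $\lambda_0>0.91924$, and so $\eta(\lambda_0)<0.07741$. Altogether, $S<0.3919$, whereas $\ln1.48>0.392$.
\end{proof}

\subsection{An asymptotic lower bound for $\kappa_T(K_n)$}

Earlier lower bounds select points greedily from vectors over a small alphabet. The alphabet $\{0,\pm1\}$ led to the bases $1.1249$ of Larman and Zong \cite{lz} and $1.1348$ of Talata \cite{talata}, and the alphabet $\{0,\pm1,\pm2\}$ to the base $1.1637$ of Miller \cite{miller}. We use the same greedy selection, with coordinates distributed according to $P$.

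\begin{thm}\label{thm:lower}
There is a constant $c>0$ such that $\kappa_T(K_n)\geq c\,n^{-1/2}(5/4)^n$ for all $n\geq1$.
\end{thm}

\begin{proof}
We may assume that $n$ is large. Under the product measure $P^n$, the norm $\norm{x}_1$ has mean $3n/5$ and variance less than $n$. By Chebyshev's inequality and the pigeonhole principle, there is an $r>0$ for which the shell $\Omega=\{x:r\leq\norm{x}_1\leq r+1\}$ has measure $P^n(\Omega)\geq c'n^{-1/2}$, with $c'>0$ absolute.

Fix $x\in\Omega$. Applying \eqref{eq:mu} in each coordinate gives
\[
\int e^{\norm{y}_1/2-\norm{x-y}_1}dP^n(y)=(4/5)^ne^{-\norm{x}_1/2}\leq(4/5)^ne^{-r/2}.
\]
The integrand is at least $e^{-r/2-2}$ on the set $\{y\in\Omega:\norm{x-y}_1<r+2\}$, so this set has measure at most $e^2(4/5)^n$. The sets of this form centered at the points of a maximal $(r+2)$-separated subset $X\subset\Omega$ cover $\Omega$. Hence $|X|\geq c'e^{-2}n^{-1/2}(5/4)^n$.

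Radial projection onto the sphere $\norm{x}_1=r$ moves each point of $X$ by at most $1$, so the image is $r$-separated. Dividing by $r$ gives a kissing configuration of size $|X|$.
\end{proof}

The constant $5/4$ is the maximum, over finite non-zero measures $\nu$ on $\R$, of
\[
\Bigl(\int e^{-|s|/2}d\nu(s)\Bigr)^2\Big/\iint e^{-|s-t|}d\nu(s)\,d\nu(t).
\]
This follows from \eqref{eq:mu} and the Cauchy--Schwarz inequality for the positive definite kernel $e^{-|s-t|}$, and it explains the choice of $\mu$. We make no such optimality claim for the kernel used in Theorem \ref{thm:upper}. Whether $\kappa_T(K_n)=(5/4)^{(1+o(1))n}$ is left open.

\end{document}
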